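\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\PSL}{\textnormal{PSL}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Spec}{\textnormal{Spec}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title[Systolic growth beyond linear groups]{Systolic growth of mapping class groups, automorphism groups and 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mapping class groups and the groups $\Aut(F_r)$ and $\Out(F_r)$ have exponential systolic growth: some subgroup of index at most $C^n$ has no nontrivial element of length at most $n$. The upper bound holds for every finitely generated group of automorphisms of an affine variety. For mapping tori of linear groups and for closed aspherical 3-manifolds, all conjugates of the subgroup can be required to have this property, which yields covers with logarithmic systole.
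\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group generated by a finite set $S$, with $1\in S=S^{-1}$. Say that a subgroup $H$ \emph{avoids} the ball $S^n$ if $H\cap S^n=\{1\}$. We consider three functions of $n$:
\begin{itemize}
\item the systolic growth $\sigma(n)$, the least index of a subgroup avoiding $S^n$;
\item the uniform systolic growth $\sigma^u(n)$, the least index of a subgroup all of whose conjugates avoid $S^n$;
\item the residual girth $\sigma^\triangleleft(n)$, the least index of a normal subgroup avoiding $S^n$.
\end{itemize}
Their study goes back to Gromov \cite{Gro}; see \cite{C2} for the terminology and \cite{DFP} for related functions. When $\Gamma$ is the fundamental group of a closed manifold, $\sigma$ measures the degree of a cover whose injectivity radius is of order $n$ somewhere, and $\sigma^u$ that of a cover where this holds everywhere. Since
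\[\#S^n\le\sigma(2n)\le\sigma^u(2n)\le\sigma^\triangleleft(2n),\]
an exponential upper bound is optimal for groups of exponential growth.

Bou-Rabee and Cornulier \cite{BC} proved such a bound, for all three functions, when $\Gamma$ is linear. This leaves open the problem for the residually finite groups of low-dimensional topology that are not linear, or not known to be. These include $\Aut(F_r)$ for $r\ge3$ and $\Out(F_r)$ for $r\ge4$, which are not linear \cite{FP}, as well as mapping class groups, free-by-cyclic groups and closed graph manifold groups. Inserting \cite{BC} into Baumslag's proof \cite{Ba} that $\Aut(F_r)$ is residually finite gives only a doubly exponential bound, because an automorphism of length $n$ can stretch words exponentially. We know of no earlier exponential bound covering any of these families. We determine the systolic growth for all of them.

\begin{thm}\label{main}
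Let $\Gamma$ be a finitely generated subgroup of one of the following groups:
\begin{enumerate}
\item[(a)] the automorphism group of a reduced commutative algebra of finite type over $\Z$ or over a field;
\item[(b)] $\Aut(\Lambda)$, where $\Lambda$ is a finitely generated linear group;
\item[(c)] $\Out(F_r)$, where $r\ge2$;
\item[(d)] the mapping class group of an orientable surface of finite type and negative Euler characteristic.
\end{enumerate}
There is a constant $C$ such that, for every $n\ge1$, some subgroup $H$ of index at most $C^n$ has the following property: $gHg^{-1}$ avoids $S^n$ for all but a proportion $2^{-n}$ of the cosets $gH$.

In particular, the systolic growth is exactly exponential for $\Aut(F_r)$ and $\Out(F_r)$ with $r\ge2$, and for the groups in \textup{(d)} of positive genus.
\end{thm}

Here and below, linear means linear over a field. For the remaining families we can dispense with the exceptional cosets.

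\begin{thm}\label{unif}
The uniform systolic growth of $\Gamma$ is at most exponential in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma=\Lambda\rtimes\Z^k$, for any action of $\Z^k$ on a finitely generated linear group $\Lambda$;
\item[(b)] $\Gamma$ is the fundamental group of a closed aspherical $3$-manifold.
\end{enumerate}
\end{thm}

\begin{cor}\label{covers}
Every closed aspherical Riemannian $3$-manifold has finite covers of arbitrarily large degree $N$ with systole at least $c\log N$, where $c>0$ depends only on the Riemannian manifold.
\end{cor}

The new case of the corollary is that of closed graph manifolds without a nonpositively curved metric, whose linearity is recorded as open in \cite{AFW}.

The proofs rest on the device of \cite{BC}: multiply together the exponentially many ring elements witnessing that the elements of the ball are nontrivial, and find, by counting, a small quotient field in which the product survives. In \cite{BC} each factor has degree $O(n)$. But the product has exponential degree in any case, so we can afford factors of exponential degree with doubly exponential coefficients. This is what one gets by composing $n$ polynomial maps. We then let $\Gamma$ act on the points of a scheme over the finite field, as Bass and Lubotzky \cite{BL} did to prove residual finiteness.

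Theorem \ref{unif} needs two further steps. For (a) we combine a bounded number of random shifts of one finite orbit of representations; periodic representations were used for mapping tori by Borisov and Sapir \cite{BS}. For (b) we pass to a graph of finite groups, following Hempel \cite{He}, and then apply the device a second time, in a free group of exponential rank.

\begin{ex}
Theorem \ref{unif}(a) covers all groups $F_r\rtimes\Z$. It also covers $(\Z\wr\Z^2)\rtimes\Z$, where $\Z$ acts through a hyperbolic matrix. The latter group is solvable but not virtually nilpotent-by-abelian, so it is not linear.
\end{ex}

Unlike in the linear case, the subgroup in Theorem \ref{main} cannot in general be taken normal.

\begin{prop}\label{gap}
Some finitely generated group of automorphisms of the ring $\F_2[x^{\pm1},y^{\pm1},z]$ has residual girth at least $2^{cn^2}$ for all large $n$, with $c>0$.
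\end{prop}

\begin{rem}
Taking normal cores bounds the residual girth in Theorem \ref{main} by a double exponential. We do not decide whether $\sigma^u$ or $\sigma^\triangleleft$ is exponential for mapping class groups, $\Aut(F_r)$ or $\Out(F_r)$. The estimate on exceptional cosets in Theorem \ref{main} is an analogue of the power-saving Benjamini--Schramm convergence of congruence covers of arithmetic manifolds \cite{ABB}.
\end{rem}

\section{Preliminaries on finite quotient fields}

In this section $R$ is a finitely generated commutative domain, with fixed ring generators $y_1,\dots,y_m$. The norm of an integer polynomial is the sum of the absolute values of its coefficients. We say that $a\in R$ has \emph{size} $\le D$ if $a=P(y_1,\dots,y_m)$ for some integer polynomial $P$ of degree $\le D$ and norm $\le2^D$. A product of elements of sizes $\le D$ and $\le D'$ has size $\le D+D'$. A sum of $j$ elements of size $\le D$ has size $\le D+\log_2j$.

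\begin{lem}\label{size}
Let $T$ be a finite set of automorphisms of $R$, and let $a\in R$. There is a constant $c$ such that $g(a)$ has size $\le c^n$ whenever $n\ge1$ and $g$ is a product of at most $n$ elements of $T$.
\end{lem}

\begin{proof}
Choose $K\ge1$ such that $s(y_i)$ has size $\le K$ for all $s\in T$ and all $i$. Substituting polynomials of degree $\le K$ and norm $\le 2^K$ into a polynomial of degree $\le D$ and norm $\le2^D$ gives degree $\le KD$ and norm $\le2^{D+KD}$. So applying an element of $T$ multiplies the size by at most $K+1$.
\end{proof}

Let $d$ be the transcendence degree of the fraction field of $R$ over its prime field. We use the uniform Lang--Weil estimates \cite[Theorem 7.7.1]{Po}, as is done for birational actions in \cite{C1}. They state that, for a fixed morphism of schemes of finite type over $\Z$, a fibre of dimension $\delta$ over $\F_q$ has $O(q^\delta)$ rational points, and has $q^\delta+O(q^{\delta-1/2})$ of them if it is geometrically irreducible.

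\begin{lem}\label{lw}
Let $h\in R$ be nonzero. There are positive integers $c,f$ with the following property. Call a finite field $F$ with $q$ elements \emph{admissible} if
\[\#\Hom(R,F)\ge q^d/2\qquad\text{and}\qquad\#\Hom(R/hR,F)\le cq^{d-1}.\]
If $R$ has characteristic $0$, every prime $p\ge c$ is the characteristic of an admissible field with at most $p^f$ elements. If $R$ has characteristic $p$, then $\F_q$ is admissible whenever $q\ge c$ is a power of $p^f$.
\end{lem}

\begin{proof}
Choose a finite extension $E$ of the prime field such that $\Spec(R\otimes E)$ has a geometrically irreducible component, necessarily of dimension $d$. Let $f$ be the degree of $E$. In characteristic $p$, the first inequality follows for all large finite extensions of $E$. In characteristic $0$, the closure of this component over the ring of integers of $E$ has geometrically irreducible fibres of dimension $d$ over all but finitely many primes of $E$. We then take for $F$ the residue field of a prime above $p$.

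The second inequality holds because $\Spec(R/hR)$ has dimension $<d$ over the prime field and hence, in characteristic $0$, over $\F_p$ for all but finitely many $p$.
\end{proof}

The next statement is a version of the survival results of \cite{BC}. It allows large coefficients, and it gives survival at most points rather than at one point.

\begin{prop}\label{surv}
There is a constant $C$, depending only on $R$ and its generators, with the following property. For every integer $D\ge2$ and every nonzero $a\in R$ of size $\le D$, there is a finite field $F$ with at most $D^C$ elements such that $X=\Hom(R,F)$ is nonempty and
\[\#\{x\in X: x(a)=0\}\le\#X/D.\]
\end{prop}

\begin{proof}
Choose a transcendence basis $t_1,\dots,t_d\in R$. Let $B$ be the subring it generates, a polynomial ring over $\Z$ or $\F_p$. Let $e$ be the degree of $\mathrm{Frac}(R)$ over $\mathrm{Frac}(B)$. After a choice of basis, multiplication by $b\in R$ is given by an $e\times e$ matrix $\pi(b)$ over $\mathrm{Frac}(B)$. Fix a nonzero $h\in B$ such that all the matrices $h\pi(y_i)$ have entries in $B$. Let $c,f$ be given by Lemma \ref{lw} for this $h$.

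Write $a=\sum_\alpha a_\alpha y^\alpha$, with $|\alpha|\le D$ and $\sum|a_\alpha|\le2^D$. Then
\[h^D\pi(a)=\sum_\alpha a_\alpha h^{D-|\alpha|}\prod_i(h\pi(y_i))^{\alpha_i}\]
has entries in $B$. Its determinant $\nu\in B$ is nonzero, has degree $\le c_1D$ and, in characteristic $0$, has norm $\le2^{c_1D}$. Here $c_1$ is independent of $a$ and $D$. By the Cayley--Hamilton theorem, $h^Da$ is a root of a monic polynomial over $B$ with constant term $\pm\nu$, so $\nu\in aR$. Likewise each $hy_i$ is a root of a monic polynomial of degree $e$ over $B$.

Let $c_2\ge2(c+e^mc_1)$ be a large constant. We claim that there is an admissible field $F$, with $q$ elements, such that $c_2D^2\le q\le D^C$ and $\nu$ remains a nonzero polynomial over $F$. In positive characteristic this is immediate from Lemma \ref{lw}. In characteristic $0$, a fixed nonzero coefficient of $\nu$ has at most $c_1D$ prime divisors. By Chebyshev's estimates, if $c_2$ is large enough, the interval $[c_2D^2,2c_2D^2]$ contains more than $c_1D$ primes for every $D\ge2$. We apply Lemma \ref{lw} to one that does not divide this coefficient.

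Now count the $x\in X$ with $x(a)=0$. At most $cq^{d-1}$ of them satisfy $x(h)=0$. For the others, $(x(t_1),\dots,x(t_d))$ is a zero of $\nu$, which leaves at most $c_1Dq^{d-1}$ possibilities. Given this zero, each $x(y_i)$ takes at most $e$ values. The proportion of such $x$ is therefore at most $2(c+e^mc_1D)/q\le1/D$.
\end{proof}

For $R=\Z$, this says that a nonzero integer of absolute value $\le2^D$ is not divisible by some prime $p\le D^C$.

\begin{cor}\label{free}
There is an absolute constant $C_0$ such that any $N\ge1$ nontrivial elements of length $\le\ell$ in $F_r$ all survive in one finite quotient of order $\le(2N\ell r)^{C_0}$.
\end{cor}

\begin{proof}
The matrices $u=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group, so sending the $i$th generator to $u^ivu^{-i}$ embeds $F_r$ in $\SL_2(\Z)$. Each given element $\gamma$ has length $\le3\ell r$ in $u,v$, and so has entries of absolute value $\le3^{3\ell r}$. Choose a nonzero entry of each $\gamma-1$. Their product has absolute value $2^{O(N\ell r)}$. Reduce modulo a prime $p\le(2N\ell r)^{O(1)}$ not dividing it.
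\end{proof}

\section{Construction of finite actions}

Call a point of a $\Gamma$-set \emph{$n$-free} if its stabilizer avoids $S^n$. We say that $\Gamma$ has property (E) if there is a constant $C$ such that, for all $n\ge1$, there is a nonempty $\Gamma$-set with at most $C^n$ points, of which a proportion at most $2^{-n}$ fail to be $n$-free. We say that $\Gamma$ has property (U) if, moreover, all points can be made $n$-free.

By restricting to a suitable orbit, we can assume that the action is transitive. So (E) is the conclusion of Theorem \ref{main}, and (U) is that of Theorem \ref{unif}.

\begin{lem}\label{perm}
Properties \textup{(E)} and \textup{(U)} do not depend on $S$. They pass to finitely generated subgroups, to finite direct products, and to overgroups of finite index.
\end{lem}

\begin{proof}
If a subgroup has a generating set contained in $S^\lambda$, then a $\lambda n$-free point is $n$-free for this subgroup. This also gives independence of $S$. For a product of two groups, take the product of the sets provided for $n+1$.

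Let $\Gamma_0$ have finite index in $\Gamma$, with left transversal $T$, and let $\Omega$ be a $\Gamma_0$-set. The induced $\Gamma$-set is $T\times\Omega$. An element $g$ fixes $(t,\omega)$ exactly when $t^{-1}gt$ lies in $\Gamma_0$ and fixes $\omega$. If $g\in S^n$, this conjugate has length $\le\lambda n$ in $\Gamma_0$, for a constant $\lambda$. Hence $(t,\omega)$ is $n$-free whenever $\omega$ is $\lambda n$-free.
\end{proof}

\begin{prop}\label{ring}
Let $A$ be a finitely generated reduced commutative ring. Every finitely generated subgroup $\Gamma$ of $\Aut(A)$ has property \textup{(E)}.
\end{prop}

\begin{proof}
The ring $A$ has finitely many minimal primes $\mathfrak p_j$, and their intersection is zero. A finite index subgroup of $\Gamma$ preserves each of them, and embeds in $\prod_j\Aut(A/\mathfrak p_j)$. By Lemma \ref{perm}, we can therefore assume that $A$ is a domain $R$, with generators $y_1,\dots,y_m$.

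For each $g\in S^n\smallsetminus\{1\}$, choose $i$ such that $a_g=g(y_i)-y_i$ is nonzero. By Lemma \ref{size}, the $a_g$ have size at most exponential in $n$. There are at most $(\#S)^n$ of them. So their product $a$ is nonzero and has size $\le D=c^n$, for an integer $c\ge2$ independent of $n$.

Let $F$ and $X=\Hom(R,F)$ be given by Proposition \ref{surv}. Then $\#X\le(\#F)^m\le c^{Cmn}$. The group $\Gamma$ acts on $X$ by $g\cdot x=x\circ g^{-1}$. If some $g\in S^n\smallsetminus\{1\}$ fixes $x$, then $x(a_g)=0$, and so $x(a)=0$. This happens for a proportion at most $1/D\le2^{-n}$ of the points.
\end{proof}

\begin{prop}\label{semi}
Let $R$ be a finitely generated commutative domain and $\Lambda$ a finitely generated subgroup of $\GL_l(R)$. Let $v\mapsto v_*$ be an action of $\Z^k$ on $R$ whose entrywise action on matrices preserves $\Lambda$. Then $\Gamma=\Lambda\rtimes\Z^k$ has property \textup{(U)}.
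\end{prop}

\begin{proof}
Let $S$ consist of a finite symmetric generating set $S_\Lambda\ni1$ of $\Lambda$, together with the standard basis of $\Z^k$ and its inverses. An element of $S^n$ has the form $\gamma v$, where $\|v\|_1\le n$ and $\gamma$ is a product of at most $n$ matrices $w_*(s)$ with $s\in S_\Lambda$ and $\|w\|_1\le n$. By Lemma \ref{size}, the entries of these matrices have size at most exponential in $n$. Each entry of $\gamma$ is a sum of at most $l^n$ products of at most $n$ such entries, so the same is true of the entries of $\gamma-1$.

For every $\gamma\ne1$ in $S^n\cap\Lambda$, choose a nonzero entry of $\gamma-1$, and let $a$ be the product of these entries. As in the previous proof, Proposition \ref{surv} gives a field $F$ and a nonempty set $X=\Hom(R,F)$ such that $\#F,\#X\le C_1^n$ and
\[Y=\{x\in X:x(a)=0\}\]
has proportion at most $2^{-n}$ in $X$. Here $C_1$ is independent of $n$.

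Let $\Z^k$ act on $X$ by $v\cdot x=x\circ v_*^{-1}$. Some orbit $O$ satisfies $\#(O\cap Y)\le2^{-n}\#O$. The image $U$ of $\Z^k$ in the symmetric group of $O$ is abelian, so it acts simply transitively. Fix an integer $J$ with $2^J>C_1$, and choose $u_1,\dots,u_J\in U$ independently and uniformly at random. For a given $x\in O$, the probability that all the points $u_jx$ lie in $Y$ is at most $2^{-nJ}$. Since $2^{-nJ}\#O<1$, we can fix the $u_j$ so that
\begin{equation}\label{shift}
\text{for every $x\in O$ there is $j$ with $u_jx\notin Y$.}
\end{equation}

Set $\Omega=O\times\GL_l(F)^J\times(\Z/(n+1)\Z)^k$. Its cardinality is at most exponential in $n$, because $J$ is fixed. For $v\in\Z^k$ and $\gamma\in\Lambda$, define
\begin{align*}
v\cdot(x,(h_j),z)&=(v\cdot x,\ (h_j),\ z+v),\\
\gamma\cdot(x,(h_j),z)&=(x,\ ((u_jx)(\gamma)\,h_j),\ z).
\end{align*}
Since $u_j$ commutes with $v$, we have $(u_j(v^{-1}\cdot x))(\gamma)=(u_jx)(v_*(\gamma))$. So these formulas define an action of $\Gamma$.

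Let $\gamma v\in S^n$ be nontrivial. If $v\ne0$, it changes the last coordinate of every point. If $v=0$, take any point and choose $j$ as in \eqref{shift}. Then $(u_jx)(\gamma)\ne1$, so the coordinate $h_j$ changes. Thus all points of $\Omega$ are $n$-free.
\end{proof}

\begin{prop}\label{graph}
Let $\Gamma$ be the fundamental group of a finite graph of groups of the following kind. Each vertex group is $G_v=\Lambda_v\times\Z$, where $\Lambda_v$ is the fundamental group of a compact orientable surface with nonempty boundary and negative Euler characteristic. At each end of each edge, the edge group is identified with a subgroup $\langle b\rangle\times\Z$, where $b$ represents a boundary curve. Then $\Gamma$ has property \textup{(U)}.
\end{prop}

\begin{proof}
We first define quotient graphs of finite groups. Choose an ideal triangulation of the interior of each surface, and glue ideal hyperbolic triangles without shearing. This identifies $\Lambda_v$ with a finite index subgroup of $\PSL_2(\Z)$, in which each $\langle b\rangle$ is the full stabilizer of a cusp. For each end of an edge, fix a basis of $\Z^2$ in which $b=\pm\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$, with $w\ne0$. An element of $\Lambda_v$ lies outside $\langle b\rangle$ exactly when its lower left entry in this basis is nonzero.

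Let $p$ be a prime dividing none of these integers $w$. Let $Q_v$ be the image of $G_v$ in $\PSL_2(\F_p)\times\Z/p\Z$. On an edge group $T\cong\Z^2$, the kernel of this map is $pT$, from whichever end it is computed. So the groups $Q_v$ and $T/pT$ form a graph of finite groups. We denote its fundamental group by $\Gamma_p$, and the natural map $\Gamma\to\Gamma_p$ by $g\mapsto\bar g$.

Next we choose $p$. Each $g\in S^n$ is represented by a loop $g_0e_1g_1\cdots e_jg_j$ in the graph of groups. Here $j$ and the total length of the vertex group elements $g_i$ are at most $\lambda n$, for a constant $\lambda$. We reduce this loop by repeatedly replacing a subword $eh\bar e$, with $h$ in the edge group, by the corresponding element at the other end of $e$. Edge groups are undistorted in the vertex groups, so each step multiplies the total length by at most a constant. There are at most $\lambda n$ steps. Thus $g$ has a reduced form with at most $\lambda n$ edges, whose vertex group elements have length at most $c^n$, for a constant $c$.

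Suppose $g\ne1$. If its reduced form has no edge, it is a nontrivial element of some $G_v$. Then its $\Z$-coordinate is nonzero, or else one of the off-diagonal entries or the difference of the diagonal entries of its matrix is nonzero. We record one such nonzero integer. If the reduced form has edges, then for each $i$ with $e_{i+1}=\bar e_i$ the element $g_i$ lies outside the relevant edge group. We record the corresponding nonzero lower left entry. If $p$ divides none of the recorded integers, then $\bar g$ is a nontrivial element of some $Q_v$ or has a reduced form with at least one edge. In both cases $\bar g\ne1$, by the normal form theorem \cite[I.5.2]{Se}.

As $g$ ranges over $S^n\smallsetminus\{1\}$, we record at most $\lambda n(\#S)^n$ integers, each of absolute value $2^{O(c^n)}$. Apply Proposition \ref{surv}, with $R=\Z$, to the product of all of them and of the integers $w$. We obtain a prime $p\le C_1^n$, with $C_1$ independent of $n$, such that $\bar g\ne1$ for all $g\in S^n\smallsetminus\{1\}$.

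Finally we find a subgroup of $\Gamma_p$. All the orders $\#Q_v$ divide $M=p\cdot\#\PSL_2(\F_p)$, and $M\le p^4$. Two free actions of a finite group on sets of the same finite cardinality are isomorphic. It follows that $\Gamma_p$ acts on a set of $M$ points with all vertex groups acting freely; see \cite[II.2.6]{Se}. Let $H$ be a point stabilizer. It has index at most $M$ and acts freely on the Bass--Serre tree of $\Gamma_p$, with a quotient graph having $O(M)$ edges. A spanning tree of this graph gives a free basis of $H$, of cardinality $O(M)$. In this basis, an element with translation length $\ell$ is conjugate in $H$ to an element of length at most $\ell$.

Fix a left transversal of $H$ in $\Gamma_p$. Consider those elements $t^{-1}\bar gt$ that lie in $H$, where $t$ is in the transversal and $g\in S^n\smallsetminus\{1\}$. They are nontrivial, there are at most $M(\#S)^n$ of them, and each has translation length at most $\lambda n$. By Corollary \ref{free}, some normal subgroup $K$ of $H$, of index at most exponential in $n$, contains none of them.

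Suppose that $u^{-1}\bar gu\in K$ for some $u\in\Gamma_p$ and $g\in S^n\smallsetminus\{1\}$. Write $u=th$, with $t$ in the transversal and $h\in H$. Then $t^{-1}\bar gt\in hKh^{-1}=K$, a contradiction. So every point of the $\Gamma$-set $\Gamma_p/K$ is $n$-free.
\end{proof}

\section{Conclusion of the proofs}

We recall a standard construction. Let $\Lambda$ be a finitely generated subgroup of $\GL_l(K)$, where $K$ is a field. The functor $\Hom(\Lambda,\GL_l(-))$ on commutative rings is represented by a finitely generated ring. Let $A_\Lambda$ be the quotient of this ring by its nilradical, and let $\rho:\Lambda\to\GL_l(A_\Lambda)$ be the tautological representation. The inclusion of $\Lambda$ in $\GL_l(K)$ comes from a homomorphism $A_\Lambda\to K$, so $\rho$ is faithful. By universality, $\Aut(\Lambda)$ acts on $A_\Lambda$, with
\begin{equation}\label{equi}
\phi_*(\rho(\gamma))=\rho(\phi(\gamma))\qquad(\phi\in\Aut(\Lambda),\ \gamma\in\Lambda).
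\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Over $\Z$, this is Proposition \ref{ring}. Over a field, choose algebra generators $y_i$, and write each $s(y_i)$, for $s\in S$, as a polynomial in them. The subring generated by the $y_i$ and the coefficients of these polynomials is finitely generated and reduced. The group $\Gamma$ preserves it and acts faithfully on it, so Proposition \ref{ring} applies again.

(b) Since $\rho$ is faithful, \eqref{equi} shows that $\Aut(\Lambda)$ acts faithfully on $A_\Lambda$.

(c) and (d). Let $\Lambda$ be the fundamental group of a closed or punctured orientable surface of finite type and negative Euler characteristic. This includes $F_r$ for $r\ge2$. Let $A$ be the ring of functions on $\Hom(\Lambda,\SL_2(\C))$ generated by the traces of the elements of $\Lambda$. It is reduced, and it is finitely generated \cite[Proposition 1.4.1]{CS}. The finitely generated group $\Out(\Lambda)$ acts on it.

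The kernel of this action is finite. Indeed, realize $\Lambda$ as a lattice in $\PSL_2(\R)$, and lift it to an irreducible representation in $\SL_2(\C)$. An automorphism acting trivially on $A$ preserves the character of this representation. It is therefore induced by an element of $\PSL_2(\C)$ normalizing $\Lambda$. The normalizer is discrete and preserves the limit circle, so it contains $\Lambda$ with finite index.

By Grossman's theorem \cite{Gs}, $\Out(\Lambda)$ is residually finite. Hence it has a finite index subgroup meeting the kernel trivially. By Proposition \ref{ring} and Lemma \ref{perm}, $\Out(\Lambda)$ and its finitely generated subgroups have property (E). This proves (c). The mapping class group of a closed or punctured surface embeds in $\Out(\Lambda)$ \cite[Chapter 8]{FM}. If the surface has boundary, gluing a one-holed torus to each boundary component induces an injection of mapping class groups \cite[Theorem 3.18]{FM}. This proves (d).

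The groups in the last assertion contain nonabelian free groups, which gives the exponential lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
(a) The kernel of $A_\Lambda\to K$ contains a minimal prime $\mathfrak p$. The representation $\rho$ remains faithful over the domain $R=A_\Lambda/\mathfrak p$. There are finitely many minimal primes, so a finite index subgroup $V$ of $\Z^k$ preserves $\mathfrak p$ and acts on $R$. By \eqref{equi} and Proposition \ref{semi}, $\Lambda\rtimes V$ has property (U). By Lemma \ref{perm}, so does $\Gamma$.

(b) By Lemma \ref{perm}, we may pass to finite covers, and in particular assume that the manifold is orientable. By geometrization, it is geometric, or has a hyperbolic piece in a nontrivial JSJ decomposition, or is a non-geometric graph manifold. In the first case its fundamental group is linear \cite{AFW}. In the second case it is virtually special \cite{PW}, and hence linear. In both cases \cite{BC} applies, as does (a) with $k=0$. In the last case, some finite cover has all its Seifert pieces of the form $\Sigma\times S^1$, with $\Sigma$ orientable and of negative Euler characteristic \cite[Lemma 2.1]{KL}. Proposition \ref{graph} applies to this cover.
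\end{proof}

\begin{proof}[Proof of Corollary \ref{covers}]
A loop of length $L$ in the manifold is freely homotopic to a word of length at most $\lambda(L+1)$, for a constant $\lambda$. Consider the cover defined by a subgroup of index at most $C^n$ whose conjugates all avoid $S^n$. Every noncontractible loop in it has length at least $n/\lambda-1$. The degrees are unbounded, since the fundamental group is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Put $R=\F_2[x^{\pm1},y^{\pm1}]$. Let $\Gamma$ be generated by the automorphisms $z\mapsto z+1$, $z\mapsto xz$ and $z\mapsto yz$ of $R[z]$ over $R$, together with the monomial action of $\SL_2(\Z)$ on $x,y$. Then
\[\Gamma=R\rtimes(\Z^2\rtimes\SL_2(\Z)),\]
where $R$ acts by translations of $z$. Let $N$ be a normal subgroup of finite index avoiding $S^n$, with $n\ge1$. Then $I=N\cap R$ is a proper ideal, invariant under $\SL_2(\Z)$. Set $\delta=\dim_{\F_2}R/I$, so that $[\Gamma:N]\ge2^\delta$.

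The ideal $I$ has at most $\delta$ zeros in the group $(\overline{\F}_2^{\times})^2$. The $\SL_2(\Z)$-orbit of a zero of order $e$ consists of all the elements of order $e$. Their number is $e^2\prod_{p\mid e}(1-p^{-2})\ge e^2/2$, so $e\le\sqrt{2\delta}$. Let $L$ be the least common multiple of the integers up to $\sqrt{2\delta}$; by Chebyshev's estimate, $\log L=O(\sqrt\delta)$. Then $x^L-1$ is nilpotent modulo $I$. Choosing $j$ with $\delta\le2^j<2\delta$, we get
\[x^{2^jL}-1=(x^L-1)^{2^j}\in I.\]

This nontrivial element of $N$ is a commutator of $z\mapsto z+1$ with an element of $\Z^2$ of norm $2^jL$. A vector $v\in\Z^2$ has word length $O(\log(2+\|v\|))$ in $\Z^2\rtimes\SL_2(\Z)$, as one sees in the Sol lattice defined by any hyperbolic matrix. So our element has length $O(\sqrt\delta)$. Since $N$ avoids $S^n$, we conclude that $\delta\ge cn^2$ for a constant $c>0$.
\end{proof}

\begin{thebibliography}{ABB+}

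\bibitem[ABB+]{ABB} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet. On the growth of $L^2$-invariants for sequences of lattices in Lie groups. Ann. of Math. 185 (2017), 711--790.

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl, H. Wilton. 3-manifold groups. EMS Series of Lectures in Mathematics, 2015.

\bibitem[BL]{BL} H. Bass, A. Lubotzky. Automorphisms of groups and of schemes of finite type. Israel J. Math. 44 (1983), 1--22.

\bibitem[Ba]{Ba} G. Baumslag. Automorphism groups of residually finite groups. J. London Math. Soc. 38 (1963), 117--118.

\bibitem[BS]{BS} A. Borisov, M. Sapir. Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms. Invent. Math. 160 (2005), 341--356.

\bibitem[BC]{BC} K. Bou-Rabee, Y. Cornulier. Systolic growth of linear groups. Proc. Amer. Math. Soc. 144 (2016), 529--533.

\bibitem[C1]{C1} Y. Cornulier. Sofic profile and computability of Cremona groups. Michigan Math. J. 62 (2013), 823--841.

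\bibitem[C2]{C2} Y. Cornulier. Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups. Bull. Soc. Math. France 144 (2016), 693--744.

\bibitem[CS]{CS} M. Culler, P. Shalen. Varieties of group representations and splittings of 3-manifolds. Ann. of Math. 117 (1983), 109--146.

\bibitem[DFP]{DFP} J. Der\'e, M. Ferov, M. Pengitore. Survey on effective separability. arXiv:2201.13327.

\bibitem[FM]{FM} B. Farb, D. Margalit. A primer on mapping class groups. Princeton University Press, 2012.

\bibitem[FP]{FP} E. Formanek, C. Procesi. The automorphism group of a free group is not linear. J. Algebra 149 (1992), 494--499.

\bibitem[Gro]{Gro} M. Gromov. Systoles and intersystolic inequalities. In: Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992), Soc. Math. France, 1996, 291--362.

\bibitem[Gs]{Gs} E. Grossman. On the residual finiteness of certain mapping class groups. J. London Math. Soc. (2) 9 (1974), 160--164.

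\bibitem[He]{He} J. Hempel. Residual finiteness for 3-manifolds. In: Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987, 379--396.

\bibitem[KL]{KL} M. Kapovich, B. Leeb. 3-manifold groups and nonpositive curvature. Geom. Funct. Anal. 8 (1998), 841--852.

\bibitem[Po]{Po} B. Poonen. Rational points on varieties. Graduate Studies in Mathematics 186, Amer. Math. Soc., 2017.

\bibitem[PW]{PW} P. Przytycki, D. Wise. Mixed 3-manifolds are virtually special. J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem[Se]{Se} J.-P. Serre. Trees. Springer, 1980.

\end{thebibliography}

\end{document}
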